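\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\begin{document}
\title{Antiprisms and the Ergodicity of Disks on a Sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\begin{abstract}
I determine, for all large $N$, the radius at which local Monte Carlo dynamics of $N$ hard disks on a shrinking sphere first loses ergodicity. It is asymptotic to $N/4\pi$, half the previous bound, and is located to within $o(N^{-4})$. For radii above $N/15$, I classify the inherent structures: they are antiprisms together with loose disks. In this range, ergodicity is lost and regained about $0.08N$ times, in windows whose width I compute asymptotically.\\
\\
keywords: Packing of Circles; Inherent Structures; Ergodicity\\
\\
AMS numbers: 52C15; 52C25; 55R80; 82D30
\end{abstract}

How large must a sphere be if $N$ hard disks of unit diameter are to slide on it from any arrangement to any other? Here the centers lie on a sphere of radius $R$, at Euclidean distances at least $1$. The smallest radius $R_N$ at which the disks fit at all is known for $N\le14$ and $N=24$, largely through the study of contact graphs \cite{SW,Robinson,MT}. A Markov chain that moves the disks by small steps needs more room than this, as the space of allowed configurations must be connected.

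Krauth \cite{Krauth} reported that such a chain, run on a slowly shrinking sphere, reaches the best packings then known for $N\le90$ (for later numerical work, {\em cf} \cite{Lai}). He discussed its behavior in terms of the `inherent structures' in which it may get stuck, at radii $\tilde R\ge R_N$, and argued that it is non-ergodic throughout the interval
\begin{equation}
R_N<R<\max\tilde R. \label{e:krauth}
\end{equation}
The value of $\max\tilde R$, the number of inherent structures at each radius, and the range of radii over which each of them acts as a trap were left undetermined.

Rigorous results on connectivity concern disks whose diameter is of order $1/N$ times the size of the container \cite{DLM,BBK}. On the sphere, the best result I know is that of Kusner, Kusner, Lagarias and Shlosman \cite{KKLS}: the topology first changes when the $N$ disks can form a tight ring on the equator, so that the space is connected for $R>1/(2\sin\frac\pi N)\sim N/2\pi$. In flat space there are sparse packings in which no single disk can move \cite{Boroczky,Kahle,Hoellmer}, and collectively stable sparse packings have been built from bridges \cite{DC}. Musin and Tarasov \cite{MText} listed, for $N\le11$, the packings of the sphere in which no single disk can be freed, and asked for the loosest one for general $N$.

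I consider here the collective version of this question, which is the one that matters for connectivity. An {\em inherent structure} will be a local maximum, not necessarily strict, of the smallest angular distance between centers. An example is the antiprism $A_n$, which consists of two staggered rings of $n$ disks on either side of the equator. On the unit sphere, its $k$th center has longitude $k\omega$, with $\omega=\pi/n$, and latitude $(-1)^k\phi$. The two kinds of edges have the same Euclidean length $D$ if
$D^2=4\cos^2\phi\sin^2\omega=4\sin^2\phi+4\cos^2\phi\sin^2\frac\omega2$.
For disks of unit diameter, this gives the radius
\begin{equation}
\rho_n=\frac1D=\frac14\sqrt{4+\frac1{\sin^2(\pi/2n)}}=\frac n{2\pi}+O(1/n).
\end{equation}
That antiprisms are jammed is elementary, and I claim no novelty for it. The result is that, on a large sphere, they are the only obstacles.

\begin{theorem}
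Let $N$ be sufficiently large.

{\rm(a)} The inherent structures of radius $\tilde R\ge N/15$ are exactly the antiprisms $A_n$ with $2n\le N$ and $\rho_n\ge N/15$, completed by $N-2n$ further disks in any non-overlapping positions. In particular,
\[
\max\tilde R=\rho_{\lfloor N/2\rfloor}.
\]

{\rm(b)} For $R\ge N/15$, the configuration space of $N$ labeled disks is disconnected if and only if
\[
\rho_n\le R<\rho_n+w_{n,N}
\]
for some integer $n$ with $0.41N\le n\le N/2$. Here, uniformly in $n$ as $N\to\infty$,
\[
w_{n,N}=\Bigl(\frac{3\pi^3}{32}+o(1)\Bigr)\frac1{n^4}.
\]
\end{theorem}

The windows in (b) are about $1/2\pi$ apart. Contrary to (\ref{e:krauth}), the space is therefore connected at most radii between $N/15$ and $\max\tilde R$.

The proof shows that local maxima, and the passes between them, have so many contacts that they must consist of two rings. It uses equilibrium stresses as in rigidity theory \cite{Connelly}, and a soft-disk energy in the spirit of \cite{Carlsson}. Lemma~\ref{l:flex} is a form of the projective transfer of flexes between a hemisphere and the plane \cite{SaliolaWhiteley}; it avoids the difficulty, stressed in \cite{Cohn}, of turning infinitesimal motions on a sphere into actual ones. Lemma~\ref{l:pass} uses the principle that a mountain pass has index at most one \cite{Hofer}. I prove the forms that are needed.

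\medskip
From now on the sphere has radius $1$ and the disks have angular diameter $t$, so that $R=1/(2\sin\frac t2)$. For $x=(x_1,\dots,x_N)$, let $\psi(x)$ be the smallest angular distance between centers. The configuration space $X(t)=\{\psi\ge t\}$ is compact and semialgebraic, so it has finitely many components, each path-connected. I assume throughout that
\[
Nt\le15.5,
\]
which leaves some margin over $R\ge N/15$. The symbols $o$ and $O$ refer to $t\to0$, uniformly in the configuration.

Call $x$ {\em dilute} if $\psi(x)\ge3t$. The caps excluded by dilute disks are disjoint, so one disk can travel among the others to any vacant place. As $Nt^2\to0$, for any two dilute configurations there is a third whose centers are at least $3t$ from those of both, and the disks can be moved there one by one. All dilute configurations thus lie in one component $F(t)$ of $X(t)$. These components grow as $t$ decreases. A nested intersection of compact connected sets is connected, so
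\begin{equation}
F(t)=\bigcap_{t'<t}F(t'). \label{e:nested}
\end{equation}

To {\em pull} a center $x_i$ along a unit tangent vector $\nu$ means to move it to $x_i\cos s+\nu\sin s$, with $0\le s\le\pi/2$. A point $y$ lies {\em behind} it if $\nu\cdot y\le0$. Their scalar product is then at most $(x_i\cdot y)\cos s$, so that pulling opens all contacts with disks behind and creates none.

A {\em net} is a non-empty graph without isolated vertices, drawn with short non-crossing arcs of great circles, in which all angles between consecutive edges at a vertex are at most $\pi$. It is classical that a net is connected and has convex faces ({\em cf} \cite{SW,MText}). In particular, it meets every great circle.

Consider a net with $V\le N$ vertices and $E\le3V$ edges of length at most $t$. A random great circle crosses on average at most $Et/\pi<15$ edges. Fix a great circle that avoids the vertices and crosses at most $14$ edges. A {\em pinned flex} is a family of tangent vectors $v_i$ that vanish at both ends of the crossed edges and satisfy $x_i\cdot v_j+v_i\cdot x_j=0$ on all edges.

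\begin{lemma}\label{l:flex}
A non-zero pinned flex is the initial velocity of a smooth motion $y(s)$ in which each edge either keeps its length or grows at exact order $s^2$, and at least one edge grows. If the pinned flexes form a space of dimension at most one, then
\begin{equation}
E\ge2V-60,\quad\text{and at most $60$ vertices have degree two.} \label{e:count}
\end{equation}
\end{lemma}

\begin{proof}
Let $e$ be a pole of the great circle, $z_i=e\cdot x_i$ and $u_i=v_i/z_i$. With the skew-symmetric maps $L_uy=(e\cdot y)u-(u\cdot y)e$, put
\[
y_i(s)=\exp\bigl[(s-\tfrac12s^2e\cdot u_i)L_{u_i}\bigr]x_i
=x_i+sv_i-\tfrac12s^2z_i|u_i|^2e+O(s^3).
\]
An edge with $u_i=u_j$ is rotated rigidly. Any other edge is not crossed, so that $z_iz_j>0$, and
\[
y_i\cdot y_j=x_i\cdot x_j-\tfrac12s^2z_iz_j|u_i-u_j|^2+O(s^3).
\]
Such an edge exists, because the net is connected and some, but not all, of the $u_i$ vanish.

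At most $28$ vertices are pinned, so the pinned flexes have dimension at least $2V-E-56$. The two edges at a vertex of degree two are collinear. If it is not pinned, its transverse displacement is a pinned flex, and these flexes are independent.
\end{proof}

\begin{lemma}\label{l:rings}
Let a net with $V\le N$ vertices satisfy {\rm(\ref{e:count})}, with edges of length $t$ and vertices at least $t$ apart. For small $t$, its vertices are those of two disjoint faces with the same number $n$ of sides, where $0\le2\pi-nt=O(t^2)$. For a suitable equator, their sides lie on great circles of inclination $o(1)$, and their boundaries differ in latitude by at most $1.6t$. No further disk fits between them.
\end{lemma}

\begin{proof}
Consider any sequence of such nets with $t\to0$. Order the faces by decreasing perimeter, and pass to a subsequence along which the $j$th face converges to a convex set $K_j$, for every $j$. If the face $f$ has $k_f$ sides, Euler's formula gives
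\[
\sum_f(k_f-3)=3V-6-E\le V+54 .
\]
The perimeters of the $K_j$ with non-empty interior therefore sum to at most $15.5$. A convex face of perimeter $\ell$ and area $a$ has $\ell\le2\pi$ and $a\le2\pi$, and obeys the isoperimetric inequality
\begin{equation}
\ell^2\ge a(4\pi-a)\ge2\pi a. \label{e:iso}
\end{equation}
The total perimeter $2Et$ is bounded, so the faces beyond the $J$th have total area $O(1/J)$. Hence the interiors of the $K_j$ cover almost all of the sphere.

Unless $K_j$ is a hemisphere, almost every great circle meets it in an arc shorter than $\pi$. So, unless two of the $K_j$ are hemispheres, almost every great circle meets at least three of their interiors. By Crofton's formula, it meets the interior of a convex set of perimeter $\ell$ with probability $\ell/2\pi$. The perimeters would then sum to at least $6\pi>15.5$. Thus two faces $P_+$ and $P_-$ converge to complementary hemispheres, which I call north and south.

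The sides of $P_\pm$ lie on great circles of inclination $o(1)$, and their numbers are $n_\pm=(2\pi+o(1))/t$. All angles of the net exceed $\pi/3$, so degrees are at most five. The angles of $P_\pm$ are $\pi-o(1)$. A common vertex of $P_+$ and $P_-$ would thus have degree two, and its neighbors would be common vertices too. The net would be a cycle, against (\ref{e:count}). So the two faces are disjoint.

Let $I$ be the number of vertices between them; then $I\le(15.5-4\pi+o(1))/t<3/t$. At most $5I$ edges meet these vertices, and non-consecutive vertices of $P_+$ or of $P_-$ are too far apart to be adjacent. The number of edges joining $P_+$ to $P_-$ is therefore at least
\[
E-n_+-n_--5I\ge n_++n_--3I-60>0 .
\]
Let $w(\theta)$ be the difference in latitude between the two boundaries at longitude $\theta$. Its slope is $o(1)$. Near a joining edge, $w\le(1+o(1))t$. Near any disk between the faces, $w\ge(\sqrt3-o(1))t$, because each boundary has a vertex within $(\frac12+o(1))t$ of that disk in longitude. A vertex of $P_+$ at which $1.1t\le w\le1.6t$ thus has degree two.

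If $w$ exceeded $1.6t$, it would have to cross this interval. With slope $o(1)$, that takes more than $60$ vertices. Hence $w\le1.6t$ everywhere, and no disk lies between the faces. Both faces now have area $2\pi-O(t)$. By (\ref{e:iso}), $2\pi-O(t^2)\le n_\pm t\le2\pi$, which forces $n_+=n_-$.
\end{proof}

Between the two rings there may still be a few rhombi among the triangles. The next step shows that they make the packing unstable.

\begin{lemma}\label{l:inherent}
For small $t$, an inherent structure $x$ with $\psi(x)=t$ contains an antiprism whose edges have angular length $t$.
\end{lemma}

\begin{proof}
Take an arbitrarily small open neighborhood of $x$ on which $\psi\le t$, and in it a point of $X(t)$ with the fewest contacts. Containing an antiprism is a closed condition, so it suffices to treat this point, which I again call $x$. No disk can be pulled away from its contacts. The contact graph, without its isolated vertices, is therefore a net with all degrees at least three. By Lemma~\ref{l:flex} it has no non-zero pinned flex, and Lemma~\ref{l:rings} applies.

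Every vertex touches the opposite ring, so the faces between the rings are triangles and rhombi. If there are $m$ rhombi, then $E=4n-m$, and so $m\le60$. An edge between the rings that borders a triangle is inclined at $\pi/3+o(1)$ to the equator. Opposite sides of a rhombus are parallel up to $o(1)$, so the same holds for all edges between the rings. Their ends differ in longitude by $(\frac12+o(1))t$, while each ring advances in steps of $(1+o(1))t$. The rings therefore interlace.

Number the vertices eastward as $x_k$, $k\in\mathbb Z/2n$, with even indices in the north. All pairs $(k-1,k+1)$ are contacts. Call the pair $(k,k+1)$ the $k$th {\em rung}; it is {\em closed} if it is a contact. There are $m$ open rungs, no two consecutive. An open rung $k$ is the short diagonal of the rhombus $x_{k-1}x_kx_{k+2}x_{k+1}$.

The great circle through the midpoints of two sides of an equilateral triangle of side $t$ is equidistant from the three vertices. Let $h$ be the sine of this distance. For each closed rung $k$, there is a unique unit vector $e_k$ close to the north pole such that
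\[
e_k\cdot x_j=(-1)^jh\qquad(j=k,k+1).
\]
Consecutive closed rungs have the same {\em axis} $e_k$. If $m=0$, all axes agree and the net is $A_n$.

Suppose that $m\ge1$. Let the rung $k$ be open, and let the unit vector $c$ be the center of its rhombus. The half-turn $H$ about $c$ exchanges $x_{k-1}$ with $x_{k+2}$, and $x_k$ with $x_{k+1}$. Hence
\begin{equation}
e_{k+1}=-He_{k-1}=e_{k-1}-2(e_{k-1}\cdot c)\,c. \label{e:axis}
\end{equation}
Here $e_{k-1}\cdot c\ne0$. Otherwise, as $c$ is parallel to $x_k+x_{k+1}$, the points $x_{k-1}$ and $x_{k+1}$ would have the same height along $e_{k-1}$. Being at distance $t$ east of $x_{k-1}$, the point $x_{k+1}$ would complete an equilateral triangle with $x_{k-1}$ and $x_k$, and the rung would be closed. In particular $m\ge2$. The open rungs cut the cyclic sequence of vertices into $m$ {\em pieces}, with axes $e^{(1)},\dots,e^{(m)}$. Consecutive pieces are linked by two sides of a rhombus.

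A {\em stress} is a non-zero family of numbers $f_{ij}=f_{ji}\ge0$ on the contacts with $\sum_jf_{ij}\,x_i\times x_j=0$ for each $i$. By linear programming duality a stress exists, since otherwise some velocity would open all contacts to first order. Summing the equilibrium equations over a piece shows that the torque
\[
M=fq+f'q',\qquad q=x_{k-1}\times x_{k+1},\quad q'=x_k\times x_{k+2},
\]
is the same at every rhombus, where $f$ and $f'$ belong to its two links. Both $q$ and $q'$ point north up to $o(1)$, so that
\begin{equation}
f+f'=(1+o(1))|M|/t. \label{e:force}
\end{equation}
Also $M\ne0$. Otherwise a single piece would carry a stress, which is impossible: its end vertex has at most two edges, not collinear, and the vertices can be removed one by one.

Fix one stress, and let piece $p$ rotate with angular velocity $W_p=M\times(e^{(p)}-e^{(1)})$. Call this motion $y(s)$. At the rhombus between pieces $p$ and $p+1$ we have $q'=-Hq$, so that $q\times c=q'\times c$. By (\ref{e:axis}), $\Delta_p=W_{p+1}-W_p$ is a non-zero multiple of this vector. It is orthogonal to $q$ and $q'$, so the links keep their lengths to first order. It is also orthogonal to $c$. On either link,
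\begin{align*}
(y_i\cdot y_j)''(0)&=-(\Delta_p\times x_i)\cdot(\Delta_p\times x_j)+O\bigl(|x_i\times x_j|\,|W_p|\,|W_{p+1}|\bigr)\\
&=-|\Delta_p|^2+O\bigl(t\max_l|\Delta_l|^2\bigr),
\end{align*}
where I used $m\le60$. The other contacts move rigidly. Since (\ref{e:force}) holds for every stress, we get
\[
\sum f_{ij}\,(y_i\cdot y_j)''(0)<0\qquad\text{for every stress.}
\]
By duality again, there are tangent vectors $u_i$ with $(y_i\cdot y_j)''(0)+x_i\cdot u_j+u_i\cdot x_j<0$ on all contacts. For small $s$, the points $y_i(s)+\frac12s^2u_i$, normalized, have $\psi>t$. This contradicts local maximality.
\end{proof}

A list of the local maxima in our range does not yet decide connectivity, since a component could have its maximum at a much higher density. To exclude this, I need to know when two rings can be taken apart.

Fix a sufficiently small absolute constant $\eta>0$. A configuration with $\psi\ge(1-\eta)t$ has a {\em belt} if, for some north pole $e$, it contains two disjoint closed polygons, or rings, with no center between them, each running once eastward around the sphere. Their sides must have length at most $(1+\eta)t$ and lie on great circles of inclination at most $\eta$. Convexity is not required. The other disks are {\em loose}. The belt is {\em weak} if some vertex has an angle of at least $\pi$ on the side facing away from the other ring, or if the rings somewhere differ in latitude by more than $20t$. A motion is {\em admissible} if no distance ever falls below the minimum of $t$ and its initial value.

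\begin{lemma}\label{l:open}
For small $t$, the loose disks can be brought to $|e\cdot x_i|>0.05$ by an admissible motion that fixes the belt. If the belt is weak, an admissible motion leads to a dilute configuration.
\end{lemma}

\begin{proof}
There are at most $(15.5-4\pi+O(\eta))/t<3/t$ loose disks, and they cannot cross a ring. Define the height of a loose disk as $e\cdot x_i$ north of the belt and $-e\cdot x_i$ south of it. The configurations that can be reached admissibly with the belt fixed form a compact set. Choose one that maximizes the smallest height, and suppose that this height is at most $0.05$.

Group the loose disks into clusters by joining those at distance at most $t$. A cluster lies on one side of the belt, say north. It has a spanning tree of length less than $3$, so it lies in a cap of radius $3/2$, with center $u$. Rotate it with the velocity field
\[
v(z)=(u\cdot z)e-(e\cdot z)u .
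\]
On the cluster, $u\cdot z\ge\cos\frac32>0.07$, so all its disks of height at most $0.05$ rise. A loose disk within distance $t$ of a ring disk lies within an angle $\pi/6+O(\eta)$ of due north from it, because it must avoid the two ring neighbors. Its velocity is within an angle $O(\eta+t)$ of due north, so this distance grows. Rotating every cluster in this way for a short time is admissible and increases the smallest height. This contradiction proves the first statement.

The zones $0.02<|e\cdot z|<0.03$ are now empty, and have room to park all disks at mutual distances of at least $3t$. I pull ring disks out one at a time, by a distance $5t$, along a direction within $O(\eta)$ of the meridian for which their remaining ring neighbors lie behind. In an intact ring, such a direction exists on any side where the angle is at least $\pi$. At the end of an open chain it exists on both sides. The other disks of the same ring are nearly $2t$ or more away in longitude and do not interfere. When we pull away from the other ring, its nearby disks lie behind as well.

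If the belt is weak because of an angle, say in the northern ring, pull that disk north and park it. Otherwise, pull a disk of the northern ring south where the rings are far apart, and leave it there for the moment. In both cases the northern ring has become an open chain. Pull its disks north and park them, working from one end, and then park the disk left behind, if any. Both sides of the southern ring are now free, so it can be broken at any vertex and parked in the same way. Finally, take the loose disks in order of increasing height, and pull each along its meridian toward the parking zone. The higher ones on its side lie behind it.
\end{proof}

\begin{lemma}\label{l:pass}
Let $Nt_0\le15.1$, with $t_0$ small. Every component $K\ne F(t_0)$ of $X(t_0)$ contains an inherent structure with $\psi\le(1+o(1))t_0$.
\end{lemma}

\begin{proof}
Let $t$ be the supremum of the $t'\le t_0$ with $K\subset F(t')$. Then $t\ge t_0/3$, and $t<t_0$ by (\ref{e:nested}). For $0<\delta<\min(t,t_0-t)$, consider the $C^2$ energy
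\[
U(x)=\sum_{i<j}\max\{0,\ x_i\cdot x_j-\cos(t+\delta)\}^3 ,
\]
whose zero set is $X(t+\delta)$. Let $U_*$ be the least level at which $K$ and $F(t+\delta)$ lie in one component of $\{U\le U_*\}$. It is attained, by compactness, and is therefore positive. The two sets are joined in $X(t-\delta)$, so $U_*\le N^2(2\delta)^3$. Let $\Omega$ be the component of $\{U<U_*\}$ containing $K$. It is disjoint from $F(t+\delta)$.

I claim that $\partial\Omega$ contains a critical point of $U$ whose Hessian has at most one negative eigenvalue. Suppose not. Then each $p\in\partial\Omega$ has a neighborhood in which $\{U<U_*\}$ is connected and dense in $\{U\le U_*\}$. This is clear if $p$ is regular. If $p$ is critical, take a coordinate neighborhood $B\times B'$, where $B$ is a closed two-dimensional disk on whose translates $U$ is strictly concave. Choose the ball $B'$ so small that $U<U_*$ on the connected set $\partial B\times B'$. In each slice, $\{U\ge U_*\}$ is convex, so every other point of the slice is joined to its boundary within $\{U<U_*\}$. Density follows from strict concavity. Consequently $\overline\Omega$ is open and closed in $\{U\le U_*\}$, and contains $F(t+\delta)$. As $U=0$ there, $\Omega$ itself contains $F(t+\delta)$. This contradiction proves the claim.

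Now let $\delta\to0$ with $N$ and $t$ fixed. The overlaps tend to zero uniformly on $\overline\Omega$. At the critical point, the arcs joining overlapping disks therefore do not cross, and force balance makes them a net. By Lemma~\ref{l:flex}, the Hessian is negative definite on its pinned flexes; pairs that do not overlap contribute nothing at second order. So (\ref{e:count}) holds. Along a subsequence the graph is constant, and the critical points converge to a point of $X(t)$ whose net satisfies Lemma~\ref{l:rings}. For small $\delta$ in this subsequence, $\Omega$ thus contains a configuration with a belt at diameter $t+\delta$, with $n$ disks per ring and $2\pi-nt=O(t^2)$.

No configuration of $\Omega$ has a weak belt. Indeed, an admissible motion never raises $U$ above its initial value, and by Lemma~\ref{l:open} it would lead to $F(t+\delta)$.

Consider the subset of $\Omega$ on which our two cycles of $n$ disks bound disjoint convex polygons that contain all centers and leave an area of at most $\sqrt t$ uncovered. It is non-empty, since the belt just found is not weak. On this subset, the sides have length at most $2\pi-(n-1)\psi\le t+O(t^2)$, once $\delta$ is small enough. No other center or non-adjacent side can approach so short a side, and the subset is therefore closed in $\Omega$. The polygons are close to complementary hemispheres, so they form a belt. As it is not weak, their angles are less than $\pi$ and the uncovered area is $O(t)$. The subset is thus also open, and equals $\Omega$.

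A convex polygon has perimeter at most $2\pi$. On $K\subset\Omega$ we therefore have $\psi\le2\pi/n\le(1+o(1))t_0$. A maximum of $\psi$ on $K$ is the required inherent structure.
\end{proof}

It remains to find how far the sphere must grow before an antiprism comes loose. Let $D=1/\rho_n\sim2\pi/n$, and let $t$ correspond to the radius $R$ given by
\begin{equation}
\frac1{R^2}=D^2-\varepsilon,\qquad\varepsilon=\lambda\,\frac{3D^7}{256\pi},
\qquad\text{so that}\quad R-\rho_n\sim\lambda\,\frac{3\pi^3}{32n^4}. \label{e:lambda}
\end{equation}

\begin{lemma}\label{l:window}
A configuration that contains $A_n$, and whose Euclidean distances are all at least $D$, is an inherent structure. For fixed $\lambda>0$ and large $n$, it lies outside $F(t)$ if $\lambda<1$, and inside $F(t)$ if $\lambda>1$.
\end{lemma}

\begin{proof}
Follow the $2n$ centers $x_k$ of the antiprism during a motion in $X(t)$. The gaps
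\[
a_k=|x_{k+1}-x_{k-1}|^2-D^2+\varepsilon,\qquad b_k=|x_{k+1}-x_k|^2-D^2+\varepsilon
\]
are non-negative. Put $m_k=x_k+x_{k+1}$ and $\mu=2-2\cos\omega$. In the antiprism, the $m_k$ form a regular $2n$-gon centered at the origin, whence $D^2=\mu(4-D^2)$. In general $|m_k|^2=4-|x_{k+1}-x_k|^2$, and we obtain the identity
\begin{equation}
T:=\sum_k(a_k+\mu b_k)=S+2n(1+\mu)\varepsilon, \label{e:identity}
\end{equation}
where
\[
S=\sum_k\bigl(|m_k-m_{k-1}|^2-\mu|m_k|^2\bigr).
\]
The quadratic form $S$ vanishes, together with its gradient, at every rotated copy of $A_n$.

First let $\varepsilon=0$, with $n$ fixed. A strip of triangles is locally determined, up to rotation, as a smooth function of its side lengths. So a nearby allowed position of the $2n$ disks is within $C_nT$ of a rotated antiprism, and $T=S\le C_n'T^2$. This forces $T=0$, and proves the first statement.

Next let $\lambda<1$. The motion starts at $T=2n(1+\mu)\varepsilon\sim3\lambda D^6/64$. I show that $T$ never reaches $3D^6/32$, so that no dilute configuration can be reached. At the first moment when it did, we would have
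\begin{equation}
\sum a_k=O(D^6),\qquad\beta:=\sum b_k\le T/\mu=(\tfrac38+o(1))D^4. \label{e:gaps}
\end{equation}
Until then, the triangles $x_{k-1}x_kx_{k+1}$ have stayed nearly equilateral and have kept their orientations. Put
\[
r_k=m_{k+1}-(2-\mu)m_k+m_{k-1},\qquad q_k=m_{k+1}-m_{k-1},
\]
and let $\nu_k$ be the unit vector along $m_k\times q_k$. Here $|m_k|\sim2$ and $|q_k|\sim2D$. The products $r_k\cdot m_k$ and $q_k\cdot m_k$ are linear combinations, with bounded coefficients, of $a_k$, $a_{k+1}$, $b_{k-1}$, $b_k$, $b_{k+1}$ and $\varepsilon$. Moreover $r_k\cdot q_k=a_{k+1}-a_k+\mu\,q_k\cdot m_k$. By (\ref{e:gaps}), the components of the $r_k$ orthogonal to $\nu_k$ have total length $O(D^4)$.

The normal component is $\nu_k\cdot r_k=D\tau_k(1+O(D^2))$, where $\tau_k$ is the turning angle of the spherical polygon through the midpoints $m_k/|m_k|$ of the rungs. Consider a triangle formed by two rungs with gaps $b,b'$ and a ring side with gap $a$. Let $\alpha(b,b',a)$ be the angle, at the midpoint of the first rung, between the directions to the common vertex of the rungs and to the midpoint of the second. The triangles on the two sides of rung $k$ give
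\[
\tau_k=\pm(-1)^k\bigl[\alpha(b_k,b_{k+1},a_{k+1})-\alpha(b_k,b_{k-1},a_k)\bigr],
\]
with a sign independent of $k$. In the plane, $\alpha$ equals the angle opposite the second rung, and the law of cosines gives $\partial\alpha/\partial b'=1/(\sqrt3D^2)$ for the equilateral triangle of side $D$. After rescaling lengths by $1/D$, both the curvature and the gaps are $O(D^2)$. They change this derivative by a factor $1+O(D^2)$. Likewise $\partial\alpha/\partial a=O(D^{-2})$. Setting
\[
s_k=\mp(-1)^k\,\frac{b_k-b_{k-1}}{\sqrt3\,D},
\]
we find $\sum_k|\nu_k\cdot r_k-(s_{k+1}-s_k)|=O(D^5)$.

In particular $\sum|r_k|=O(D^3)$. Since $m_k\times m_{k+1}-m_{k-1}\times m_k=m_k\times r_k$, the vectors $m_k\times m_{k+1}$, of length about $2D$, agree up to $O(D^3)$. So $\nu_k=e+O(D^2)$ for a fixed unit vector $e$, and
\begin{equation}
r_k=(s_{k+1}-s_k)\,e+r_k',\qquad\sum|r_k'|=O(D^4),\quad\sum|e\cdot r_k'|=O(D^5). \label{e:residual}
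\end{equation}
Summation by parts gives $\sum_kr_k\exp(ik\omega)=0$. By (\ref{e:residual}), the component of this equation along $e$ yields
\[
\frac{2\sin\omega}{\sqrt3\,D}\,\Bigl|\sum_k(-1)^kb_k\exp(ik\omega)\Bigr|=O(D^5).
\]
The triangle inequality then gives $\max b_k\le\beta/2+O(D^5)$: a rung cannot open alone. As the $b_k$ are non-negative,
\begin{equation}
\sum s_k^2\le\frac2{3D^2}\sum b_k^2\le\frac{\beta^2}{3D^2}+O(D^7). \label{e:slopes}
\end{equation}

Now take unitary Fourier transforms on $\mathbb Z/2n$, with $\mu_j=2-2\cos j\omega$ for $-n<j\le n$. We have $\hat r_j=(\mu-\mu_j)\hat m_j$, so that
\[
S=\sum_j(\mu_j-\mu)|\hat m_j|^2\le\sum_{|j|\ge2}\frac{|\hat r_j|^2}{\mu_j-\mu}.
\]
Each denominator is at least a constant times $j^2/n^2$. Inserted alone in the last sum, the first term of (\ref{e:residual}) gives
\[
\sum_{|j|\ge2}\frac{\mu_j|\hat s_j|^2}{\mu_j-\mu}\le\sum s_k^2+O\Bigl(\frac1n\bigl(\textstyle\sum|s_k|\bigr)^2\Bigr)=\sum s_k^2+O(D^7).
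\]
The second term gives $O(n(\sum|r_k'|)^2)=O(D^7)$. By the Cauchy--Schwarz inequality, (\ref{e:slopes}) and (\ref{e:gaps}), it follows that $S\le(\frac3{64}+o(1))D^6$. Then (\ref{e:identity}) gives $T\le\frac3{64}(1+\lambda+o(1))D^6<\frac3{32}D^6$, a contradiction.

Finally, let $\lambda>1$. Move the loose disks away, by Lemma~\ref{l:open}. The antiprism will escape by letting one triangle slide sideways. Its rings lie at latitudes $\pm\phi$, with $\phi\sim\sqrt3D/4$, and turn at each vertex by an angle asymptotic to $\kappa=\sqrt3D^2/4$. First move both rings toward their poles until the squared length of their sides is $D^2-\varepsilon$. This lengthens the rungs. From now on, the ring sides keep this length.

If two ring neighbors are displaced poleward from their latitude in $A_n$ by $y,y'=O(D^3)$, their difference in longitude $2\omega+\chi$ obeys
\[
D^2-\varepsilon=4\sin^2\frac{y-y'}2+4\cos(\phi+y)\cos(\phi+y')\sin^2\Bigl(\omega+\frac\chi2\Bigr).
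\]
With a relative error $O(D^2)$ in each term, this gives
\[
\chi=\frac{\kappa y}2+\frac{\kappa y'}2-\frac{(y-y')^2}{2D}-\frac\varepsilon{2D}.
\]
Let the northern and southern rings have poleward displacements $y_+$ and $y_-$. In addition, move $x_1,x_2,x_3$ south by $g$, where $g$ runs from $0$ to $2\kappa D$. Keep the longitudes of $x_0$ and $x_1$ fixed. A ring closes when its $\chi$ sum to zero, that is, when
\begin{align*}
n\kappa y_+&=\frac{n\varepsilon}{2D}+\kappa g+\frac{g^2}D+O(D^7),\\
n\kappa y_-&=\frac{n\varepsilon}{2D}-2\kappa g+\frac{g^2}D+O(D^7).
\end{align*}
The exact sums are strictly increasing in $y_\pm$, so these conditions determine continuous functions $y_\pm(g)=O(D^4)$. Since $\kappa g-2g^2/D\le\kappa^2D/8$,
\[
n\kappa(y_++y_-)\ge\frac{n\varepsilon}D-\frac{\kappa^2D}8+O(D^7)=\frac3{128}(\lambda-1+o(1))D^5 .
\]
Compared with $A_n$, the difference in latitude across every rung has thus increased by at least a positive constant times $D^4$. This adds at least a positive constant times $D^5$ to its squared length. The longitudes have changed by $O(\sum|\chi|)=O(D^5)$ and the latitudes by $O(D^3)$, so the longitudinal term of the squared length changes only by $O(D^6)$. The rungs therefore stay open, and all other pairs outside the ring sides are far from contact. The motion takes place in $X(t)$.

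At $g=2\kappa D$, the northern ring turns at $x_0$ by $\kappa-g/D+o(\kappa)<0$. The belt is weak, and Lemma~\ref{l:open} leads to $F(t)$.
\end{proof}

\begin{proof}[Proof of the theorem]
Part (a) follows from Lemma~\ref{l:inherent} and the first statement of Lemma~\ref{l:window}.

For (b), fix $n$ with $0.41N\le n\le N/2$. There is ample room to complete $A_n$ to $N$ disks at radius $\rho_n$. Consider the radii $R\ge\rho_n$ at which some such completion lies outside $F$. By (\ref{e:nested}) they form an interval $[\rho_n,\rho_n+w_{n,N})$, whose length is given by Lemma~\ref{l:window} and (\ref{e:lambda}). On this interval the space is disconnected. Conversely, let it be disconnected at some $R\ge N/15$. By Lemmas~\ref{l:pass} and~\ref{l:inherent}, a component other than $F$ contains a completed antiprism with $(1-o(1))R\le\rho_n\le R$. Then $n\ge(2\pi/15-o(1))N>0.41N$, and $R$ lies in the corresponding interval.
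\end{proof}

In terms of the Monte Carlo dynamics, the picture is as follows. If $R>N/15$ lies outside the closures of the windows, the open set $\{\psi>t\}$ is an increasing union of connected spaces $X(t')$. Any path in it can be approximated by small single-disk moves, so the Metropolis algorithm is irreducible there, however small its range. Inside a window, distinct components are a positive distance apart, and an algorithm of sufficiently small range is not irreducible. With the unbounded Gaussian steps of \cite{Krauth}, it can leave a component only by jumping across this distance. For even $N$, a shrinking sphere first loses ergodicity at
\[
R=\frac14\sqrt{4+\frac1{\sin^2(\pi/N)}}+\frac{3\pi^3+o(1)}{2N^4}.
\]
It then passes through $(\frac12-\frac{2\pi}{15})N+O(1)$ windows before reaching $N/15$. Their relative width is of order $N^{-5}$. This confirms, in our range, the expectation of \cite{Krauth} that the relative width of a trap vanishes as $N\to\infty$.

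The density of states can also be read off. With the antiprism fixed, the loose disks on either side can be parked and rearranged as in Lemma~\ref{l:open}, but they cannot change sides. A rotation exchanges the two sides. Up to rotations, relabeling and motions of loose disks, there are thus exactly $\lfloor N/2\rfloor-n+1$ inherent structures at each radius $\rho_n\ge N/15$ with $2n\le N$, and none in between.

These results have limits. The proof of Lemma~\ref{l:rings} uses compactness, and I give no explicit value of $N$ from which the theorem holds. The constant $15$ is not optimized. The theorem concerns densities of order $1/N$, where ergodicity first breaks. It gives no new bound on $R_N$, and it does not decide whether annealing meets a glassy phase at finite density.

\begin{thebibliography}{99}
\bibitem{SW} K.~Sch\"utte and B.~L.~van der Waerden, Math. Ann. {\bf123}, 96 (1951).
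\bibitem{Robinson} R.~M.~Robinson, Math. Ann. {\bf144}, 17 (1961).
\bibitem{MT} O.~R.~Musin and A.~S.~Tarasov, Discrete Comput. Geom. {\bf48}, 128 (2012); Exp. Math. {\bf24}, 460 (2015).
\bibitem{Krauth} W.~Krauth, {\em Disks on a sphere and two-dimensional glasses}, arXiv preprint (September 2002).
\bibitem{Lai} X.~Lai, D.~Yue, J.-K.~Hao, F.~Glover and Z.~L\"u, Comput. Oper. Res. {\bf151}, 106121 (2023).
\bibitem{DLM} P.~Diaconis, G.~Lebeau and L.~Michel, Invent. Math. {\bf185}, 239 (2011).
\bibitem{BBK} Y.~Baryshnikov, P.~Bubenik and M.~Kahle, Int. Math. Res. Not. {\bf2014}, 2577 (2014).
\bibitem{KKLS} R.~Kusner, W.~Kusner, J.~C.~Lagarias and S.~Shlosman, {\em Configuration spaces of equal spheres touching a given sphere: the twelve spheres problem}, arXiv:1611.10297.
\bibitem{Boroczky} K.~B\"or\"oczky, Ann. Univ. Sci. Budapest. E\"otv\"os Sect. Math. {\bf7}, 79 (1964).
\bibitem{Kahle} M.~Kahle, {\em Sparse stable configurations of hard discs in a box}, arXiv:0908.1830.
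\bibitem{Hoellmer} P.~H\"ollmer, N.~Noirault, B.~Li, A.~C.~Maggs and W.~Krauth, {\em Sparse hard-disk packings and local Markov chains}, arXiv:2109.13343.
\bibitem{DC} R.~C.~Dennis and E.~I.~Corwin, Phys. Rev. Lett. {\bf128}, 018002 (2022).
\bibitem{MText} O.~R.~Musin and A.~S.~Tarasov, {\em Extremal problems of circle packings on a sphere and irreducible contact graphs}, arXiv:1410.0744.
\bibitem{Connelly} R.~Connelly, {\em Rigidity of packings}, European J. Combin. {\bf29}, 1862 (2008).
\bibitem{Carlsson} G.~Carlsson, J.~Gorham, M.~Kahle and J.~Mason, {\em Computational topology for configuration spaces of hard disks}, arXiv:1108.5719.
\bibitem{SaliolaWhiteley} F.~Saliola and W.~Whiteley, {\em Some notes on the equivalence of first-order rigidity in various geometries}, arXiv:0709.3354.
\bibitem{Cohn} H.~Cohn, Y.~Jiao, A.~Kumar and S.~Torquato, Geom. Topol. {\bf15}, 2235 (2011).
\bibitem{Hofer} H.~Hofer, Proc. Amer. Math. Soc. {\bf90}, 309 (1984).
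\end{thebibliography}
\end{document}
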